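\documentclass{amsart}

\usepackage{amsmath, amssymb, enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\begin{document}

\title[Growth of products with a normal subset]{Growth of products with a normal subset in finite simple groups: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Dona, Mar\'oti, and Pyber states that $|AB| \geq |A||B|^{1-\epsilon}$ whenever $A$ and $B$ are small subsets of a finite simple non-abelian group and $B$ is normal. We show that this is false for alternating groups, and we give a short elementary proof for all other simple groups. For alternating groups the same method yields $|AB| \geq |A||B|^{1/2-\epsilon}$, and the constant $1/2$ is best possible.
\end{abstract}
\maketitle

\section{Introduction}

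A subset of a group is \textit{normal} if it is invariant under conjugation. Liebeck and Shalev \cite{LS} showed that a non-trivial normal subset $B$ of a finite simple non-abelian group $G$ satisfies $B^{N}=G$ for some $N=O(\log|G|/\log|B|)$, which raises the question of how much a single multiplication by $B$ achieves. Gill, Pyber, Short, and Szab\'o \cite[Proposition 5.2]{GPSSz} showed that it enlarges every set of size at most $|G|^{1-\delta}$ by a positive power of $|B|$ depending only on $\delta$. Liebeck, Schul, and Shalev \cite[Theorem 1.3]{LSS} obtained $|AB| \geq (|A||B|)^{1-\epsilon}$ for two normal subsets of size at most $|G|^{\delta}$, where $\delta=\delta(\epsilon)>0$.

The main theorem of Dona, Mar\'oti, and Pyber \cite[Theorem 1.1]{DMP} asserts that, under size restrictions of the same kind, $|AB| \geq |A||B|^{1-\epsilon}$ holds in every finite simple non-abelian group, with only $B$ assumed normal. That statement cannot be proved in full, because it is false for alternating groups. We give a simpler proof of it for all the remaining groups. The sets $A$ and $B$ are non-empty throughout.

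\begin{theorem}\label{main}
Given $\epsilon > 0$, there is $\delta > 0$ with the following property. Let $G$ be a finite simple non-abelian group which is not alternating, and let $A,B \subseteq G$ have size at most $|G|^{\delta}$, with $B$ normal. Then $|AB| \geq |A||B|^{1-\epsilon}$.
\end{theorem}

In alternating groups the assertion fails for every $\epsilon<1/2$, even for normal $A$.

\begin{theorem}\label{counter}
Let $0<\delta \leq 1$, let $n$ be sufficiently large in terms of $\delta$, and let $B$ be the class of double transpositions in $G=\mathrm{Alt}(n)$. There is a normal subset $A$ of $G$ such that $|A|,|B| \leq |G|^{\delta}$ and $|AB| \leq 3 \cdot 2^{4/\delta}\,|A||B|^{1/2}$.
\end{theorem}

The error in \cite{DMP} lies in the upper bound of Proposition 2.3 (we refer to the arXiv version). It says that small classes of $G=\mathrm{Alt}(n)$ satisfy $|x^{G}| \leq |G|^{\Delta(x)(1+\epsilon)}$, where $x$ has $n(1-\Delta(x))$ cycles. But a double transposition has $|G|^{\Delta(x)} \leq n^{2}$ and $|x^{G}| \sim n^{4}/8$. The proof there applies a lemma valid for fixed $\gamma$ and large $n$ with a value of $\gamma$ that depends on $n$. The application of the theorem in \cite{Dona} concerns groups of Lie type and is not affected.

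The following replaces the alternating case.

\begin{theorem}\label{alt}
Given $\epsilon > 0$, there is $\delta > 0$ with the following property. Let $G=\mathrm{Alt}(n)$ with $n \geq 5$, and let $A,B \subseteq G$ have size at most $|G|^{\delta}$, with $B$ normal. Then
\begin{enumerate}[(i)]
\item $|AB| \geq |A||B|^{1/2-\epsilon}$;
\item $|AB| \geq (|A||B|)^{1-\epsilon}$;
\item $|AB| \geq |A||B|^{1-\epsilon}$, provided that $|A| \leq |B|^{n^{\delta}}$.
\end{enumerate}
\end{theorem}

By Theorem \ref{counter}, the constant $1/2$ in (i) cannot be increased. We do not decide whether the $\epsilon$ in (i) can be removed. Part (ii) and Theorem \ref{main} show that, in all finite simple non-abelian groups, \cite[Theorem 1.3]{LSS} needs only one of the two sets to be normal.

The proof of Theorem \ref{main} in \cite{DMP} rests on three results: a non-abelian Pl\"unnecke inequality \cite[Theorem 4.3]{GPSSz}, the existence of a very large class inside a normal subset \cite[Theorem 2.2]{LSS}, and asymptotically sharp bounds on class sizes \cite[Proposition 3.4]{LSS}. The second depends on estimates for a zeta function of conjugacy classes, and the third on the structure of unipotent centralizers. Dona \cite[Remark 3.7]{Dona} outlines an argument from centralizer orders alone when $A$ and $B$ are both conjugacy classes.

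We use none of these results. Once groups of bounded rank are discarded in the usual way, our only tools are linear algebra and Witt's lemma. If $y$ and $b$ have small support and are in general position, then the product $yb$ nearly determines $b$. This gives growth for sets lying near the identity, and a short induction extends it to arbitrary sets. The proof of Theorem \ref{main} does not use Section \ref{sec:alt}.

The use of supports, and of factors placed in independent position, comes from \cite{LSS}. The induction is the ball-growing technique of Awerbuch \cite{Awerbuch} from the theory of graph algorithms. The parameter $k$ in the proof of Theorems \ref{main} and \ref{alt} is chosen as in \cite{DMP}.

\section{Counting factorizations in alternating groups}\label{sec:alt}

Throughout this section $G=\mathrm{Alt}(n)$ with $n \geq (2e)^{6}$. The support of a permutation is the set of points that it moves. Our aim is to bound $|YB|$ from below when the elements of $Y$ and $B$ have small support.

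We start with a crude form of the class size estimates in \cite[Section 4]{LSS}.

\begin{lemma}\label{altclass}
If $x \in G$ moves $s$ points, then $|x^{G}| \geq n^{s/3}$.
\end{lemma}

\begin{proof}
Let $x \neq 1$ have $c_{i}$ cycles of length $i$. Its class in $\mathrm{Sym}(n)$ has size
$$\frac{n(n-1) \cdots (n-s+1)}{\prod_{i \geq 2} i^{c_{i}} c_{i}!}.$$
The numerator is at least $(n!)^{s/n} \geq (n/e)^{s}$, and the denominator is at most $\prod_{i \geq 2} (ic_{i})^{c_{i}} \leq n^{s/2}$. Hence $|x^{G}| \geq \frac{1}{2}(\sqrt{n}/e)^{s} \geq n^{s/3}$.
\end{proof}

\begin{proposition}\label{altlocal}
Let $B$ be a normal subset of $G$ and $k$ a positive integer with $|B|^{k} \leq |G|^{1/30}$. Every $Y \subseteq (BB^{-1})^{k-1}$ satisfies $|YB| \geq |Y||B|^{1/2}$. If moreover $10k \leq n^{\eta/2}$ for some $\eta>0$, then $|YB| \geq |Y||B|^{1-\eta}$.
\end{proposition}

\begin{proof}
We may assume that $B \neq \{1\}$. Let $s$ be the largest number of points moved by an element of $B$. Lemma \ref{altclass} gives $|B| \geq n^{s/3}$, and so $ks \leq n/10$ because $|G| \leq n^{n}$.

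Call $(y,b) \in Y \times B$ \textit{good} if $y$ and $b$ have disjoint supports. Each $y \in Y$ moves at most $2(k-1)s$ points, and the support of a random conjugate of $b$ is a uniformly random set of its size. So the proportion of good pairs is at least $(1-2ks/n)^{s} \geq (4/5)^{s}$.

If $z=yb$ for a good pair $(y,b)$, then $z$ has at most $ks$ non-trivial cycles, and $b$ is the product of at most $s/2$ of them. The number of good pairs with a given product is therefore at most
$$\sum_{i \leq s/2} \binom{ks}{i} \leq (2k)^{s/2} \Big(1+\frac{1}{2k}\Big)^{ks} \leq (2ek)^{s/2}.$$
Since $2e(5/4)^{2}<10$, we obtain $|YB| \geq |Y||B|/(10k)^{s/2}$.

Every set of $s$ points is the support of an element of $B$, so $(10k)^{s} \leq (n/s)^{s} \leq \binom{n}{s} \leq |B|$. This gives the first claim. If $10k \leq n^{\eta/2}$, then $(10k)^{s/2} \leq n^{\eta s/4} \leq |B|^{\eta}$, which gives the second.
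\end{proof}

\section{Counting factorizations in simple classical groups}

We now carry out the same count with subspaces in place of sets of points.

Let $V$ be a vector space of dimension $n \geq 100$ over $\mathbb{F}_{q}$, carrying either the zero form or a non-degenerate symplectic, hermitian, or quadratic form. (Thus $q$ is a square in the hermitian case. In the quadratic case we require the associated bilinear form to be non-degenerate, which omits no simple group.) Let $I$ be the isometry group, acting on the right, and let $\Omega$ be $\mathrm{SL}(V)$, $\mathrm{Sp}(V)$, $\mathrm{SU}(V)$, or $\Omega(V)$ accordingly. Let $G$ be the image of $\Omega$ in $\mathrm{PGL}(V)$.

We need three standard facts from \cite[Chapter 2]{KL}. The index $|I:\Omega|$ is at most $q^{2}$. The space $V$ has a totally singular subspace of dimension at least $n/2-1$. Every isometry between two subspaces of $V$ extends to an element of $I$ (Witt's lemma).

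\begin{lemma}\label{orbit}
Let $U \leq V$ have dimension at most $n/10$, and let $v \in V \setminus U$. The orbit of $v$ under the pointwise stabilizer of $U$ in $\Omega$ has size at least $q^{n/4}$. Also, every $\Omega$-orbit of non-zero vectors in $V$ or in $V^{*}$ has size at least $q^{n/4}$.
\end{lemma}

\begin{proof}
Put $U_{1}=U+\langle v \rangle$. Let $T$ be a totally singular subspace of largest dimension, and let $W$ be a complement to $T \cap U_{1}^{\perp} \cap U_{1}$ in $T \cap U_{1}^{\perp}$. Then
$$\dim W \geq n/2-1-2(n/10+1) \geq n/4+2.$$
For each $w \in W$, the linear map $U_{1} \to V$ which fixes $U$ pointwise and sends $v$ to $v+w$ is injective and preserves the form, so it extends to an element of $I$. As $|I:\Omega| \leq q^{2}$, the first claim follows.

Taking $U=0$ gives the second claim for $V$. If the form is zero, then $\Omega$ is transitive on $V^{*} \setminus \{0\}$. Otherwise the form provides an $\Omega$-equivariant bijection $V \to V^{*}$.
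\end{proof}

For $x \in G$, let $\nu(x)$ be the least rank of $X-1$ as $X$ runs over the preimages of $x$ in $\mathrm{GL}(V)$. This is the support used in \cite{LSS}, except that we do not extend scalars. It is invariant under conjugation and inversion, and $\nu(xy) \leq \nu(x)+\nu(y)$.

The next lemma is all we need to know about class sizes. Much sharper bounds are available \cite[Section 3]{LSS}, but this one has a quick direct proof.

\begin{lemma}\label{class}
Every $x \in G$ satisfies $|x^{G}| \geq q^{n\nu(x)/200}$.
\end{lemma}

\begin{proof}
We may assume that $s=\nu(x) \geq 1$. Let $X \in \Omega$ be a preimage of $x$ and put $m=\lceil s/40 \rceil$. We first choose $v_{1}, \ldots, v_{m}$, one at a time, so that $v_{1}, v_{1}X, \ldots, v_{m}, v_{m}X$ are linearly independent.

Suppose that this process stops after $j<m$ steps, and let $U$ be the span of the $2j<s/20$ vectors obtained. For every $v \notin U$ there is then a scalar $\lambda_{v}$ with $vX \equiv \lambda_{v}v \pmod{U}$. If $v$ and $w$ are independent modulo $U$, then $\lambda_{v}=\lambda_{v+w}=\lambda_{w}$. Since $\dim V/U \geq 2$, all the $\lambda_{v}$ have a common value $\lambda$. As $V \setminus U$ spans $V$, the image of $X-\lambda$ lies in $U$. So $\lambda \neq 0$ and $\lambda^{-1}X-1$ has rank less than $s$, a contradiction.

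Let $H \leq \Omega$ be the pointwise stabilizer of $v_{1}, \ldots, v_{m}$. Since $2m-1 \leq n/10$, we may apply Lemma \ref{orbit} to $v_{1}X, \ldots, v_{m}X$ in turn, and we find that the tuple $(v_{1}X, \ldots, v_{m}X)$ has at least $q^{mn/4}$ images under $H$. For $h \in H$ the conjugate $h^{-1}Xh$ sends $v_{i}$ to $v_{i}Xh$, so $|X^{\Omega}| \geq q^{mn/4}$. Factoring out scalars, we get $|x^{G}| \geq q^{mn/4-1} \geq q^{mn/5} \geq q^{ns/200}$.
\end{proof}

Here is the counterpart of Proposition \ref{altlocal}.

\begin{proposition}\label{local}
Let $0<\eta \leq 1$. Let $B$ be a normal subset of $G$ and $k$ a positive integer with $|B|^{k} \leq |G|^{\eta/240000}$. Every $Y \subseteq (BB^{-1})^{k-1}$ satisfies $|YB| \geq |Y||B|^{1-\eta}$.
\end{proposition}

\begin{proof}
We may assume that $B \neq \{1\}$. Let $s$ be the maximum of $\nu$ on $B$ and put $t=2ks$, so that $\nu(y)+\nu(b) \leq t$ for all $y \in Y$ and $b \in B$. Lemma \ref{class} gives $|B| \geq q^{ns/200}$, and so $t \leq \eta n/600$ because $|G| \leq q^{n^{2}}$.

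A matrix has at most one eigenspace of dimension greater than $n/2$. Hence each $x \in G$ with $\nu(x)<n/2$ has a unique preimage $\hat{x} \in \mathrm{GL}(V)$ for which $\hat{x}-1$ has rank less than $n/2$. Write $K(x)$ and $M(x)$ for the kernel and the image of $\hat{x}-1$. Call $(y,b) \in Y \times B$ \textit{good} if
$$M(y) \cap M(b)=0 \qquad \text{and} \qquad K(y)+K(b)=V.$$

Fix $(y,b)$, and conjugate $b$ by a uniformly random $g \in \Omega$. This replaces $M(b)$ and $K(b)$ by $M(b)g$ and $K(b)g$. By Lemma \ref{orbit}, a given non-zero vector of $M(b)$ is sent into $M(y)$ with probability at most $q^{\nu(y)-n/4}$. So the first condition fails with probability at most $q^{t-n/4} \leq 1/4$. The second condition says that the annihilators of $K(y)$ and $K(b)$ in $V^{*}$ intersect trivially. These have dimensions $\nu(y)$ and $\nu(b)$, so the same bound applies. As $B$ is normal, at least half of all pairs are good.

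Now let $z=yb$ with $(y,b)$ good. Then $\nu(z) \leq t$ and $\hat{z}=\hat{y}\hat{b}$, so for all $v \in V$ we have
$$v(\hat{z}-1)=v(\hat{y}-1)+v\hat{y}(\hat{b}-1).$$
If $v \in K(z)$, then both terms on the right vanish by the first condition, so $v=v\hat{y} \in K(b)$. By the second condition, $M(b)=K(y)(\hat{b}-1)=K(y)(\hat{z}-1)$. Thus
$$K(z) \leq K(b) \qquad \text{and} \qquad M(b) \leq M(z).$$
Having rank at most $s$, the map $\hat{b}-1$ is therefore induced by a composite of linear maps $V/K(z) \to \mathbb{F}_{q}^{s} \to M(z)$. For a given $z$ this leaves at most $q^{2st}$ possibilities for $b$, and hence for the good pair $(y,b)$.

We conclude that $|YB| \geq |Y||B|/(2q^{2st})$. Finally, $2q^{2st} \leq q^{3st} \leq q^{\eta ns/200} \leq |B|^{\eta}$.
\end{proof}

\section{Lower bounds on products with arbitrary subsets}

Propositions \ref{altlocal} and \ref{local} concern subsets of a ball around the identity. The following lemma removes this restriction by ball growing, in the manner of \cite{Awerbuch}. It holds in any finite group, and $B$ need not be normal.

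\begin{lemma}\label{ball}
Let $B$ be a subset of a finite group $G$, let $k$ be a positive integer, and let $L>0$. If $|YB| \geq L|Y|$ for all $Y \subseteq (BB^{-1})^{k-1}$, then $|AB| \geq L|A|^{1-1/k}$ for all non-empty $A \subseteq G$.
\end{lemma}

\begin{proof}
We use induction on $|A|$. After a left translation we may assume that $1 \in A$. Put $A_{j}=A \cap (BB^{-1})^{j}$. Since $|A_{0}|=1$ and $|A_{k}| \leq |A|$, there is $j$ with $0 \leq j<k$ and $|A_{j}| \geq |A|^{-1/k}|A_{j+1}|$.

Let $R=A \setminus A_{j+1}$. Then $|RB| \geq L|A|^{-1/k}|R|$, either by induction or because $R$ is empty. If $ab=a'b'$ with $a \in A_{j}$, $a' \in A$, and $b,b' \in B$, then $a' \in A_{j+1}$. So $A_{j}B$ and $RB$ are disjoint, and
\[
|AB| \geq |A_{j}B|+|RB| \geq L|A|^{-1/k}\big(|A_{j+1}|+|R|\big)=L|A|^{1-1/k}. \qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{counter}, and \ref{alt}}

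Groups of bounded rank are excluded by a standard observation; compare \cite[Lemma 2.3]{LSS}.

\begin{lemma}\label{rank}
For every $N$ there is $\delta_{N}>0$ such that a finite simple non-abelian group $G$ with a non-trivial conjugacy class of size at most $|G|^{\delta_{N}}$ is alternating of degree at least $N$ or classical of dimension at least $N$.
\end{lemma}

\begin{proof}
If $G$ is of Lie type of rank $r$ over $\mathbb{F}_{q}$, then $|G| \leq q^{8r^{2}}$ and every non-trivial class has size at least $q^{r/2}$ \cite[Proposition 2.2]{GPSz}. So a small $\delta_{N}$ excludes the exceptional groups and the classical groups of dimension less than $N$. By the classification only finitely many further groups need to be excluded, and for these we can arrange that $|G|^{\delta_{N}}<2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{alt}]
We may assume that $\epsilon<1$ and $B \neq \{1\}$, so that $|B| \geq 2$. Let $N \geq (2e)^{6}$ be large in terms of $\epsilon$, and put $\delta=\min\{\delta_{N},(\epsilon/1200)^{2}\}$. By Lemma \ref{rank}, $G$ is classical of dimension $n \geq N$ or alternating of degree $n \geq N$. Take the least integer $k \geq 1$ with $|A|^{1/k} \leq |B|^{\epsilon/2}$. Then $|B|^{k-1} \leq |A|^{2/\epsilon}$, and so
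$$|B|^{k} \leq |G|^{3\delta/\epsilon} \leq |G|^{\epsilon/480000}.$$

If $G$ is classical, then Proposition \ref{local} with $\eta=\epsilon/2$ and Lemma \ref{ball} give
$$|AB| \geq |A|^{1-1/k}|B|^{1-\epsilon/2} \geq |A||B|^{1-\epsilon}.$$
This proves Theorem \ref{main}.

If $G$ is alternating, then Proposition \ref{altlocal} and Lemma \ref{ball} give $|AB| \geq |A|^{1-1/k}|B|^{1/2}$, and (i) follows. For the other two parts put $\ell=\min\{k,\lceil n^{\epsilon/5} \rceil\}$. As $N$ is large, $10\ell \leq n^{\epsilon/4}$. The same two results, with $\ell$ in place of $k$ and $\eta=\epsilon/2$, give
$$|AB| \geq |A|^{1-1/\ell}|B|^{1-\epsilon/2}.$$
If $\ell=k$, the right side is at least $|A||B|^{1-\epsilon}$ and we are done. Otherwise $1/\ell \leq n^{-\epsilon/5} \leq (\epsilon/2)n^{-\delta}$, since $\delta \leq \epsilon/10$ and $N$ is large. This yields (ii). It also shows that $|A|^{1/\ell} \leq |B|^{\epsilon/2}$ when $|A| \leq |B|^{n^{\delta}}$, which yields (iii).
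\end{proof}

The counterexample is independent of everything above.

\begin{proof}[Proof of Theorem \ref{counter}]
Put $k=\lfloor \delta n/3 \rfloor$, so that $k \geq \delta n/4$ for large $n$. An element $x$ of $B^{k}$ is a product of $2k$ transpositions, so it has at least $n-2k$ cycles, counting fixed points. Hence the set $S$ of points which are not the largest in their cycle has size at most $2k$. The set $S$ and the restriction of $x$ to $S$ determine $x$: the arrows from each $i \in S$ to its image divide $\{1,\ldots,n\}$ into directed paths, and closing up these paths gives the cycles of $x$. Therefore, for large $n$,
$$|B^{k}| \leq 2^{n}n^{2k} \leq 2^{n}n^{2\delta n/3} \leq |G|^{\delta}.$$

The $k$ ratios $|B^{j+1}|/|B^{j}|$ with $0 \leq j<k$ have product $|B^{k}|$, so one of them is at most $2^{n/k}n^{2} \leq 2^{4/\delta}n^{2}$. Let $A=B^{j}$ for such a $j$. Then $A$ is normal and $|A|,|B| \leq |B^{k}| \leq |G|^{\delta}$. For large $n$ we have $|B|=3\binom{n}{4} \geq n^{4}/9$, and so
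\[
|AB| \leq 2^{4/\delta}n^{2}|A| \leq 3 \cdot 2^{4/\delta}\,|A||B|^{1/2}. \qedhere
\]
\end{proof}

\end{document}
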